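\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\co}{\colon}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Boundary rigidity with finitely many interior sources]
{Boundary rigidity of simple manifolds with finitely many interior sources}
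\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple Riemannian manifold is determined, among all compact
Riemannian manifolds, by its boundary distances together with the distance
difference functions of finitely many interior points. These functions
are needed only at finitely many points and to a fixed finite accuracy.
The determination is H\"older stable, with no curvature bounds on the
second manifold. The main step shows that every domain in a simple
manifold is the unique filling of least volume among oriented fillings,
of any topology, whose distance difference data lie near its own.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are $C^\infty$, compact, connected and of the
same dimension $n\ge2$. Let $M$ be a Riemannian manifold with boundary
$F\ne\emptyset$ and arclength distance $d$.
The \textit{distance difference function} of $x\in M$ is
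$$
 D_x(p,q)=d(x,p)-d(x,q),\qquad p,q\in F .
$$
We write $\D(x)=D_x$ and regard $\D$ as a map to the space $\C(F\times F)$
with the sup-norm. For a second manifold $M'$, whose boundary is identified
with $F$ by a diffeomorphism, we use the notation $d'$, $D'_y$ and $\D'$.

The function $D_x$ is what receivers on $F$ record when a source at $x$
goes off at an unknown time. Ivanov \cite{I20} proved that the whole set
$\D(M)$ determines $M$. This uses a dense set of sources and exact
measurements, and it is natural to ask how much of the information is needed.
At the other extreme one keeps only the sources $x\in F$, which is the same as
knowing $d|_{F\times F}$. This is the boundary rigidity problem.
Uniqueness fails here in general, but Michel \cite{Mi} conjectured that
it holds if $M$ is \textit{simple}, that is, if $F$ is strictly convex and
there are no trapped geodesics and no conjugate points.
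The conjecture is open for $n\ge3$.

We show that for every simple manifold a finite amount of information about
interior sources closes the gap between these two problems.

\subsection*{Previous results}
Distance difference functions were introduced by Lassas and Saksala
\cite{LS}. The case of receivers on the boundary was studied in
\cite{HS} and settled in \cite{I20}, and stability for simple manifolds was
proved in \cite{ILS}. De~Hoop, Ilmavirta, Lassas and Saksala \cite{HILS}
consider a discrete set of sources in a simple manifold. With finitely many
sources they obtain an approximate reconstruction, with error bounds that
depend on a priori bounds on the geometry.

Michel's conjecture holds for $n=2$ \cite{PU}, for metrics close to a flat or
a hyperbolic one \cite{BI10,BI13}, and for manifolds with a strictly convex
foliation \cite{SUV}. A simple manifold need not have such a foliation
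\cite{Lam}. See \cite{Yi} for a recent rigidity criterion and further
references. The linearized conjecture says that the geodesic ray transform on
symmetric 2-tensors is solenoidally injective (\textit{s-injective}).
A proof for all simple manifolds was recently announced by Paternain,
see \cite{T} and the introduction of \cite{L}.

Two known results are closest to ours. Stefanov and Uhlmann \cite{SU},
following \cite{CDS}, deduce from s-injectivity local uniqueness and H\"older
stability for metrics that are close in $C^k$ for a large $k$.
Ivanov \cite{I13} proved that volume is a monotone function of boundary
distances in a $C^\infty$ neighborhood of a simple metric.
Neither applies to our problem, since finitely many travel times do not
control even the $C^0$ norm of the unknown metric.
Results that need no bounds on $M'$ were obtained for special $M$ in
\cite{BI10,BI13,I10}.

\subsection*{Statement of the results}
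Let $Z\subset M$ and $R\subset F$ be finite $\ep$-nets in $(M,d)$ and $(F,d)$,
the sources and the receivers. We say that $M'$
\textit{fits the measurements up to $\ep$} if for every $x\in Z$ there is
$y\in M'$ such that
\be\label{e:fit}
 |D'_y(p,q)-D_x(p,q)|\le\ep\qquad\text{for all }p,q\in R .
\ee
Nothing is assumed about the position of $y$. Any choice of the nets is allowed
in the next two theorems.

\begin{theorem}\label{t:finite}
For every simple manifold $M$ there is $\ep>0$ with the following property.
Let $M'$ be a Riemannian manifold with boundary $F$ such that
$d'=d$ on $F\times F$ and $M'$ fits the measurements up to $\ep$.
Then there is a Riemannian isometry $M'\to M$ fixing $F$.
\end{theorem}

In particular, among simple manifolds with a given boundary distance function,
the sets $\D(M)$ form a discrete family with respect to the Hausdorff distance.
The next theorem allows errors in the boundary distances.

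\begin{theorem}\label{t:stable}
For every simple manifold $M$ there are $\ep,C>0$ with the following property.
Let $0<\eta\le\ep$ and let $M'$ be a simple manifold with boundary $F$
which fits the measurements up to $\ep$ and satisfies
$$
 (1-\eta)d\le d'\le(1+\eta)d\ \text{ on }F\times F,
 \qquad \vol M'\le(1+\eta)\vol M .
$$
Then $d_{GH}(M,M')\le C\eta^{1/(2n+1)}$.
\end{theorem}

The constants depend on $M$ only, and the bound tends to zero with $\eta$
while the sources and the accuracy in \eqref{e:fit} stay fixed.
The volume assumption is a condition on the boundary data, since
Santal\'o's formula expresses the volume of a simple manifold through its
boundary distances.

Both theorems come from a filling volume inequality. It does not require the
boundary to be convex or connected.

\begin{theorem}\label{t:fill}
Let $M$ be a compact domain with smooth boundary $F$ in an oriented simple
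manifold $N$, possibly $M=N$. Then there is $\ep>0$ with the following
property. Let $M'$ be an oriented Riemannian manifold with oriented boundary
$F$ such that
\begin{enumerate}
\item $d'\ge d$ on $F\times F$;
\item for every $y\in M'$ there is $x\in M$ with $\|D'_y-D_x\|\le\ep$.
\end{enumerate}
Then $\vol M'\ge\vol M$, and equality holds only if there is a Riemannian
isometry $M'\to M$ fixing $F$.
\end{theorem}

Condition (2) holds whenever $M'$ is Gromov--Hausdorff close to $M$ via a
correspondence that relates each point of $F$ to itself. It is weaker than
that, since it allows $M'$ to have long thin tentacles.
The topology and the curvature of $M'$ are arbitrary.

The paper is organized as follows. Section \ref{sec:prelim} contains notation
and the linear result that we use.
In Section \ref{sec:proj} we map $M'$ to $N$ and estimate the Jacobian.
The map, the vanishing of the trace in \eqref{e:A} and the algebraic
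estimate of the Jacobian are adapted from Burago and Ivanov \cite{BI10}.
The estimate has a quadratic error term. In \cite{BI10} such errors are
small because $M$ is almost flat, but for a general simple manifold
they are not. The new step is Section \ref{sec:blowup}, where we
observe that the error involves only averages over the receivers and control
its integral by a blow-up argument.
A model for this step is White's theorem \cite{W} that a strictly stable
minimal submanifold minimizes area in a $C^0$ neighborhood.
Section \ref{sec:sources} derives condition (2) from \eqref{e:fit},
and Section \ref{sec:final} completes the proofs.

\subsection*{Remarks on the scope}
We do not prove Michel's conjecture, which is Theorem \ref{t:finite} without
the assumption \eqref{e:fit}. Our $\ep$ comes from a compactness argument, so
the number of sources is not effective.

The s-injectivity of an arbitrary simple manifold is quoted from a recent
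preprint and is not reproved here. It is used once, in Step 2 of Lemma
\ref{l:key}. Independently of that preprint, our proofs give Theorems
\ref{t:finite} and \ref{t:stable} for every s-injective simple $M$, and Theorem
\ref{t:fill} for every s-injective simple $N$. This covers all simple surfaces
\cite{PSU} and, in every dimension, the real-analytic simple metrics and an
open dense set of simple metrics \cite{SU}.

\section{Preliminaries and notation}
\label{sec:prelim}

Let $M\subset N$ be as in Theorem \ref{t:fill}.
We use standard facts about simple manifolds, see \cite[Chapter 3]{PSU}.
A simple manifold is diffeomorphic to a ball, any two of its points are joined
by a unique geodesic, this geodesic is minimizing, and the distance is smooth
off the diagonal. Moreover it lies in the interior of a larger simple
manifold. So we may assume that $M$ is contained in the interior $N^\circ$.
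Fix a compact neighborhood $K\subset N^\circ$ of $M$.

\begin{notation}
The letters $C$ and $c$ denote positive constants depending only on $M$, $N$
and $K$. Let $S=\pd N$, and let $ds$ be its normalized volume measure.
For $x\in N^\circ$ and $s\in S$ put
$$
 b_s(x)=d_N(x,s),\qquad v_s(x)=\nabla b_s(x).
$$
Let $V$ be the quotient of $\C(S)$ by the constants, with the norm
$\|h\|=\max h-\min h$. We denote by $b(x)\in V$ the class of $s\mapsto b_s(x)$.
\end{notation}

Extending the geodesic through $x$ and $x'$ to $S$ in both directions,
we see that
\be\label{e:biso}
 \|b(x)-b(x')\|=2d_N(x,x') .
\ee

The map $(x,s)\mapsto v_s(x)$ is a diffeomorphism from $N^\circ\times S$
onto the unit tangent bundle of $N^\circ$, and we identify these spaces.
Let $\mu_x=\rho_s(x)\,ds$ be the measure on $S$ corresponding to the normalized
round measure on the unit sphere at $x$. The density $\rho$ is smooth and
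positive, and
\be\label{e:isotropic}
 \int v_s\,d\mu_x=0,\qquad n\int\<v_s,\xi\>v_s\,d\mu_x=\xi
 \quad\text{for }\xi\in T_xN .
\ee
Under our identification the Liouville measure is $d\mu_x\,dx$, and the
generator of the geodesic flow is $X\zeta=\<\nabla_x\zeta,v_s\>$.
Hence Liouville's theorem reads
\be\label{e:liouville}
 \dv(\rho_sv_s)=0\qquad\text{for every }s\in S .
\ee

For a symmetric 2-tensor field $f\in L^2(N)$, let $u^f(x,s)$ be the integral of
$f(\dot\gamma,\dot\gamma)$ along the geodesic $\gamma$ from $s$ to $x$.
It is defined almost everywhere. We need the following form of s-injectivity.

\begin{proposition}[\cite{T}, \cite{SSU}]\label{p:linear}
Let $f$ be a symmetric 2-tensor field of class $L^2$ on a simple manifold.
If its integral along almost every maximal geodesic is zero, then $f$ is the
symmetrized covariant derivative of a vector field $Y\in H^1_0$.
\end{proposition}

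For smooth $f$ this is the linearized Michel conjecture \cite{T}. The general
case follows because the solenoidal part of such an $f$ is smooth up to the
boundary \cite{SSU}. Note that the conclusion gives $u^f=\<Y,v_s\>$.
We apply the proposition only to tensors supported in $M$. Thus it is enough
to know it for the original simple manifold containing $M$, before the
enlargement.

\section{The projection and its Jacobian}
\label{sec:proj}

For $x\in N^\circ$ and $h\in V$ define a vector $H(x,h)\in T_xN$ and a linear
operator $A(x,h)$ on $T_xN$ by
$$
 H(x,h)=n\int (h(s)-b_s(x))\,v_s\,d\mu_x,\qquad
 A(x,h)\xi=n\int h(s)\,\nabla_\xi(\rho_sv_s)\,ds .
$$
By the first identity in \eqref{e:isotropic} and its derivative, adding a
constant to $h$ changes neither of them. Together with \eqref{e:liouville}
this gives
\be\label{e:A}
 \tr A(x,h)=0,\qquad |A(x,h)|\le C\|h\|\qquad\text{for }x\in K .
\ee
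We use the Hilbert--Schmidt norm for linear maps. By the second identity in
\eqref{e:isotropic}, the covariant derivative of $H$ in $x$ is
\be\label{e:dH}
 \nabla_x H(x,h)=-I+A(x,h-b(x)) .
\ee

\begin{lemma}\label{l:P}
There are $\ep_0>0$ and a smooth map $P$ from the open $\ep_0$-neighborhood of
$b(M)$ in $V$ to $K$ such that $H(P(h),h)=0$, $P(b(x))=x$ for $x\in M$, and
$\|h-b(P(h))\|\le C\operatorname{dist}(h,b(M))$.
\end{lemma}

\begin{proof}
For $x_0\in M$ we have $H(x_0,b(x_0))=0$, and the derivative \eqref{e:dH} at
this point is $-I$. By the implicit function theorem and the compactness of
$M$, there are $r,\ep_0,C_0>0$ with the following property. If $x_0\in M$ and
$\|h-b(x_0)\|<\ep_0$, then $H(\cdot,h)$ has exactly one zero in the $r$-ball
about $x_0$, this ball lies in $K$, the zero depends smoothly on $h$, and its
distance from $x_0$ is at most $C_0\|h-b(x_0)\|$.
Decrease $\ep_0$ so that $(C_0+1)\ep_0<r$. By \eqref{e:biso}, two possible
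choices of $x_0$ for the same $h$ are less than $\ep_0$ apart, so they give the
same zero. Call it $P(h)$. The last estimate follows from \eqref{e:biso}.
\end{proof}

We call $M'$ an \textit{$\ep$-filling} if it satisfies the assumptions of
Theorem \ref{t:fill} with the given $\ep$. Let $M'$ be an $\ep$-filling.
For $y\in M'$ and $s\in S$ put
$$
 b'_s(y)=\min_{q\in F}\big(d'(y,q)+b_s(q)\big),
$$
and let $b'(y)\in V$ be the corresponding class. The function $b'_s(y)$ is
1-Lipschitz in each variable. Since $d'\ge d\ge d_N$ on $F\times F$, we have
$b'_s=b_s$ on $F$. For $x\in M$ the geodesic from $x$ to $s$ stays in $M$
until it first meets $F$, so
$$
 b_s(x)=\min_{q\in F}\big(d(x,q)+b_s(q)\big).
$$
The norm $\|D'_y-D_x\|$ is the oscillation of $d'(y,\cdot)-d(x,\cdot)$ on $F$.
Hence the last two formulas give $\|b'(y)-b(x)\|\le\|D'_y-D_x\|$.

For small $\ep$ we can therefore define
$$
 \phi=P\circ b'\co M'\to K,\qquad u_s=b'_s-b_s\circ\phi .
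$$
The map $\phi$ and the functions $u_s$ are Lipschitz. On $F$ we have
$\phi=\mathrm{id}$ and $u_s=0$. Denote by $u(y)\in V$ the class of
$s\mapsto u_s(y)$. By Lemma \ref{l:P}, for all $y\in M'$,
\be\label{e:gauge}
 \|u(y)\|\le C\ep,\qquad \int u_s(y)\,v_s(\phi(y))\,d\mu_{\phi(y)}=0 .
\ee
Put $A(y)=A(\phi(y),u(y))$ and $a=|A|$. From now on $\ep$ is so small that
$\|u\|\le1$ and $a\le\frac12$.

Let $L=d\phi$, and let $J=\det L$ be the signed Jacobian.
Every $n$-form on the ball $N$ is exact and $\phi$ fixes $F$.
So Stokes' theorem, which extends to Lipschitz maps by approximation, gives
\be\label{e:degree}
 \int_{M'}(\psi\circ\phi)\,J=\int_M\psi
\ee
for all smooth, and hence all continuous, functions $\psi$ on $N$.

For almost every $y$, the map $\phi$ is differentiable at $y$ and the gradient
$w_s=\nabla b'_s(y)$ exists for almost every $s$. Note that $|w_s|\le1$.
Fix such a point, and evaluate $v_s$ and $\mu$ at $x=\phi(y)$.
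Differentiating $H(\phi,b')=0$ under the integral sign and using \eqref{e:dH},
we obtain
$$
 (I-A)L=B,\qquad\text{where}\quad B\xi=n\int\<w_s,\xi\>v_s\,d\mu .
$$
Write $B=QO$, where $O\co T_yM'\to T_xN$ is a linear isometry and $Q$ is
symmetric and nonnegative. Define
$$
 \de=1-\tfrac1n\tr Q,\qquad G=(I-A)^{-1}Q-I,\qquad e=\de+a^2+(|J|-J),
$$
so that $L=(I+G)O$. The quantities $\de$, $G$ and $e$ do not depend on the
choice of $O$. Taking the trace of $Q=BO^{-1}$ gives
\be\label{e:delta}
 \de=\int\big(1-\<Ow_s,v_s\>\big)\,d\mu\ \ge\ \frac12\int|Ow_s-v_s|^2\,d\mu .
\ee
The first integrand is nonnegative, and $0\le\de\le1$. Finally put
$$
 \Delta=\vol M'-\vol M,\qquad E=\int_{M'}e .
$$

\begin{lemma}\label{l:jac}
Almost everywhere on $M'$ we have $|L|\le C$ and
\be\label{e:pointwise}
 |G|^2+|J-1|^2+|\adj L-O^{-1}|^2+\int|\nabla u_s|^2\,d\mu\le Ce ,
\ee
where $\adj L$ is the adjugate of $L$. Moreover
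\be\label{e:energy}
 E\le\Delta+C\int_{M'}a^2 .
\ee
\end{lemma}

\begin{proof}
The map $B$ is bounded and $a\le\frac12$, so $L$ and $e$ are bounded.
By \eqref{e:isotropic},
$$
 (Q-I)\xi=n\int\<Ow_s-v_s,\xi\>v_s\,d\mu ,
$$
hence $|Q-I|^2\le C\de$ by \eqref{e:delta}. Since $G=(I-A)^{-1}(Q-I+A)$,
we get $|G|^2\le Ce$. Therefore $|J|=\det(I+G)$ differs from 1 by at most
$C\sqrt e$. As $|J|-J\le e\le C\sqrt e$, the same is true for $J$.

If $O$ preserves orientation, then $\adj L=O^{-1}\adj(I+G)$, which differs from
$O^{-1}$ by at most $C\sqrt e$. Otherwise $J\le0$, so $e\ge c$ and this
bound is trivial. The last term in \eqref{e:pointwise} is estimated by
\eqref{e:delta} and the identity
\be\label{e:gradu}
 O\nabla u_s=(Ow_s-v_s)-G^*v_s .
\ee

By the AM--GM inequality, $\det Q\le(1-\de)^n\le1-\de$. Since $\tr A=0$, we
have $\det(I-A)^{-1}\le1+Ca^2$. Thus $|J|\le1-\de+Ca^2$. By \eqref{e:degree},
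$$
 \vol M=\int_{M'}|J|-\int_{M'}(|J|-J)
 \le\vol M'-\int_{M'}\big(\de+|J|-J\big)+C\int_{M'}a^2 ,
$$
and \eqref{e:energy} follows.
\end{proof}

We have no uniform Sobolev inequalities on $M'$, so we transfer functions
to $N$. For a Lipschitz function $h$ on $M'$ let
$$
 h_*(x)=\sum_{y\in\phi^{-1}(x)}h(y)\sgn J(y) .
$$
By the area formula this sum is finite for almost every $x$,
and $\int_N\psi h_*=\int_{M'}(\psi\circ\phi)hJ$ for every continuous $\psi$.
Let $m(x)$ be the number of points in $\phi^{-1}(x)$, and let $\chi_M$ be the
indicator function of $M$.

\begin{lemma}\label{l:push}
We have $1_*=\chi_M$ almost everywhere and $\vol\{m\ne\chi_M\}\le E$.
If $h$ is Lipschitz and vanishes on $F$, then for every smooth vector field $Y$
on $N^\circ$,
\be\label{e:stokes}
 \int_N h_*\dv Y=-\int_{M'}\big\<\nabla h,(\adj L)(Y\circ\phi)\big\> .
\ee
In particular $\|h_*\|_{BV}\le C\|\nabla h\|_{L^1}$.
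If in addition $|h|\le1$, then
\be\label{e:poincare}
 \|h\|_{L^2(M')}\le C\big(\|\nabla h\|_{L^2(M')}+\sqrt E\big) .
\ee
\end{lemma}

\begin{proof}
The first claim is \eqref{e:degree}. It implies that the integer-valued
function $m-\chi_M$ is nonnegative almost everywhere. The integral of this
function is $\int(|J|-J)\le E$, which gives the second claim.

Formula \eqref{e:stokes} is Stokes' theorem for the form
$h\,\phi^*(\iota_Y\vol_N)$. It bounds the total variation of $h_*$, and hence
also its $L^1$ norm, because $h_*$ is supported in $K$.

Fix $Y$ with $\dv Y=1$ and apply \eqref{e:stokes} to $h^2$. This gives
$\int h^2J\le C\|h\|_{L^2}\|\nabla h\|_{L^2}$. By \eqref{e:pointwise} and the
Cauchy--Schwarz inequality,
\be\label{e:bad}
 \int_{M'}h^2|1-J|\le C\sup|h|\cdot\|h\|_{L^2}\sqrt E .
\ee
Adding the two estimates yields \eqref{e:poincare}.
\end{proof}

Let $\bar u=\int u_s\,ds$. Then $|u_s-\bar u|\le\|u\|\le1$, and the measures
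$ds$ and $\mu_x$ are uniformly comparable for $x\in K$. Applying
\eqref{e:poincare} to $u_s-\bar u$ and using \eqref{e:pointwise}, we obtain
\be\label{e:H1}
 \int_{M'}\int_S\big(|\nabla u_s|^2+|u_s-\bar u|^2\big)\,ds\le CE .
\ee

\section{Blow-up and the error term}
\label{sec:blowup}

It remains to control the last term in \eqref{e:energy}.
The estimate \eqref{e:H1} says nothing about regularity in $s$, so it gives no
compactness for $u$. It does give compactness for $A$, which is an average of
$u$ against a smooth kernel, and this is enough.

\begin{lemma}\label{l:key}
There are $\ep,C>0$ such that $E\le C\Delta$ for every $\ep$-filling $M'$.
\end{lemma}

\begin{proof}
By \eqref{e:energy} it suffices to prove that $\int a^2\le C\Delta$.
Suppose that this is false. Then for every large integer $j$ there is a
$\frac1j$-filling $M'=M'_j$ such that
$$
 t^2:=\int_{M'}a^2>j\Delta .
$$
We omit the index $j$ where possible. If $t=0$, then $\Delta<0$, which
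contradicts \eqref{e:energy}. So $t>0$. We have $\vol M'\le\vol M+t^2$, and
$t^2\le Cj^{-2}\vol M'$ by \eqref{e:A} and \eqref{e:gauge}.
With \eqref{e:energy} this gives
\be\label{e:bounds}
 \vol M'\le C,\qquad t\to0,\qquad E\le Ct^2 .
\ee

\smallskip\noindent\textit{Step 1: the limit equation.}
Consider the signed measures
$$
 U_j=t^{-1}(u_s)_*(x)\,d\mu_x\,dx
$$
on $K\times S$. Their total masses are bounded by Lemma \ref{l:push},
\eqref{e:H1} and \eqref{e:bounds}. Also define tensor-valued measures $f_j$ on
$K$ by
$$
 \<f_j,\beta\>=-t^{-1}\int_{M'}\<G,\beta\circ\phi\>
$$
for continuous symmetric 2-tensor fields $\beta$. By \eqref{e:pointwise},
\eqref{e:bounds} and \eqref{e:degree},
$$
 |\<f_j,\beta\>|^2\le C\int_{M'}|\beta\circ\phi|^2
 \le C\int_M|\beta|^2+Ct\sup|\beta|^2 .
$$
Pass to a subsequence such that $U_j\to U$ and $f_j\to f$ weakly.
The last inequality shows that $f$ is an $L^2$ tensor field supported in $M$.

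Let $\zeta$ be a smooth function on $N^\circ\times S$. Apply \eqref{e:stokes}
to $h=u_s$ and $Y=\zeta(\cdot,s)\rho_sv_s$. By \eqref{e:liouville} we have
$\dv Y=\rho_sX\zeta$. Integration over $s$ gives
\be\label{e:weak1}
 \int X\zeta\,dU_j=-t^{-1}\int_{M'}\int
 \zeta(\phi,s)\,\<\nabla u_s,(\adj L)v_s\>\,d\mu .
\ee
By \eqref{e:gradu},
$$
 \<\nabla u_s,(\adj L)v_s\>=-\<Gv_s,v_s\>-\big(1-\<Ow_s,v_s\>\big)
 +\<\nabla u_s,(\adj L-O^{-1})v_s\> .
$$
By \eqref{e:delta} and \eqref{e:pointwise}, the last two terms have
$L^1(\mu)$ norm at most $Ce$. So their contribution to \eqref{e:weak1} is at
most $C\sup_{K\times S}|\zeta|\cdot E/t$, which tends to zero. In the limit,
\be\label{e:weak2}
 \int X\zeta\,dU=-\int_N\int\zeta\,f(v_s,v_s)\,d\mu_x\,dx .
\ee

\smallskip\noindent\textit{Step 2: the limit vanishes.}
Let $\psi$ be a smooth function with compact support in $N^\circ\times S$.
Let $-\zeta(x,s)$ be the integral of $\psi$ along the forward orbit of $(x,s)$
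under the geodesic flow, up to the exit time. Then $\zeta$ is smooth and
$X\zeta=\psi$. By \eqref{e:weak2}, the invariance of the Liouville measure and
Fubini's theorem,
$$
 \int\psi\,dU=\int_N\int\psi\,u^f\,d\mu_x\,dx .
$$
Thus $U$ has density $u^f$. Since $U$ is supported in $K\times S$, the function
$u^f$ vanishes almost everywhere over $N^\circ\setminus K$. This means that
the integral of $f$ along almost every maximal geodesic is zero. By
Proposition \ref{p:linear}, $u^f=\<Y,v_s\>$ for some vector field $Y$.

By \eqref{e:gauge}, $\int(u_s)_*(x)\,v_s\,d\mu_x=0$ for almost every $x$.
This relation passes to the weak limit, so $\int\<Y,v_s\>v_s\,d\mu_x=0$.
Hence $Y=0$ by \eqref{e:isotropic}, and $U=0$.

\smallskip\noindent\textit{Step 3: strong convergence.}
Fix a smooth orthonormal frame on $N$, and let $h$ be one of the matrix entries
of $A$. Then
$$
 h(y)=\int u_s(y)\,k(\phi(y),s)\,ds ,
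$$
where $k$ is a smooth function independent of $j$ and $\int k(x,s)\,ds=0$ for
all $x$. The function $h$ is Lipschitz, vanishes on $F$, and satisfies
$|h|\le C/j$. Since $\nabla_xk$ also has zero mean in $s$,
$$
 |\nabla h|\le C\int\big(|\nabla u_s|+|u_s-\bar u|\big)\,ds .
$$
Therefore $\|h\|_{L^2}\le t$ and $\|\nabla h\|_{L^2}\le Ct$, by \eqref{e:H1} and
\eqref{e:bounds}. By Lemma \ref{l:push}, the two sequences $t^{-1}h_*$ and
$t^{-2}(h^2)_*$ are bounded in $BV$. They are supported in $K$, so they are
precompact in $L^1(N)$.

We have $h_*(x)=\int(u_s)_*(x)\,k(x,s)\,ds$ and $U_j\to0$. Hence $t^{-1}h_*$
tends to zero weakly, and therefore in $L^1$.

At almost every point where $m=\chi_M$, either there are no preimages, or there
is one and its sign is positive, because $1_*=\chi_M$. In both cases
$(h^2)_*=(h_*)^2$. The remaining set has measure at most $E$, and $E\to0$.
Thus $t^{-2}(h^2)_*$ tends to zero in measure, and by precompactness also in
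$L^1$. Using \eqref{e:bad} we conclude that
$$
 \int_{M'}h^2=\int_N(h^2)_*+\int_{M'}h^2(1-J)\le o(t^2)+Ct^2/j=o(t^2) .
$$
The sum of the left-hand sides over all entries of $A$ equals $t^2$.
This contradiction proves the lemma.
\end{proof}

\section{From finitely many sources to all points}
\label{sec:sources}

In this section $M$ is simple. The assumption \eqref{e:fit} concerns finitely
many points of $M'$, whereas Theorem \ref{t:fill} needs information about all
of them. We now pass from one to the other.

A \textit{chord} of $M'$ is a shortest path between two distinct points of $F$.
We say that $M'$ is \textit{straight} if any two distinct points of $M'$ are
joined by a unique shortest path and this path is contained in a chord.
Simple manifolds are straight. In a straight manifold, shortest paths depend
continuously on their endpoints, by uniqueness and compactness.
Hence the manifold is contractible and so orientable. Evaluating at the
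endpoints of a chord through $y$ and $y'$, we get
\be\label{e:Diso}
 \|D'_y-D'_{y'}\|=2d'(y,y') ,
\ee
cf.\ \cite{ILS}. The next lemma is well known, cf.\ \cite{Cr}.
We include a proof because nothing is assumed about $M'$.

\begin{lemma}\label{l:straight}
If $d'=d$ on $F\times F$, then $M'$ is straight and $\vol M'=\vol M$.
\end{lemma}

\begin{proof}
The two manifolds induce the same Riemannian metric on $F$, since it is
determined by the boundary distances. Recall that shortest paths in a manifold
with boundary are $C^1$ \cite{AA}.

Let $\gamma$ be a chord of $M'$ from $p$ to $q$. By the strict convexity of $F$
in $M$, no third point $z\in F$ satisfies $d(p,z)+d(z,q)=d(p,q)$. Hence $\gamma$
meets $F$ only at its endpoints and is a Riemannian geodesic.
The function $d(\cdot,q)|_F$ is differentiable at $p$. By the first variation
formula, its gradient is minus the tangential part of $\dot\gamma(0)$.
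This tangential part is thus the same as for the chord of $M$ from $p$ to $q$,
and its norm is less than 1. So $\gamma$ is unique and transversal to $F$ at
$p$, and similarly at $q$. In $M$ every transversal inward unit vector is the
initial velocity of a chord. Therefore the same holds in $M'$, and chords whose
initial velocities have equal tangential parts have equal lengths.

Consider the set of unit vectors over the interior of $M'$ that are tangent to
chords. It is nonempty. It is open, because a geodesic close to a chord also
meets $F$ transversally. It is relatively closed, because a limit of chords
that passes through an interior point is a chord. By connectedness it contains
all unit vectors over the interior. Now Santal\'o's formula gives
$\vol M'=\vol M$.

A nonconstant shortest path of $M'$ is not contained in $F$, so it has a point
in the interior. Starting from this point it follows a chord. Being $C^1$, it
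cannot continue after reaching $F$ transversally, so it is an arc of this
chord. Another shortest path with the same endpoints could be substituted for
this arc, contrary to the uniqueness of chords.
\end{proof}

\begin{lemma}\label{l:cone}
Let $M'$ be straight, let $\tau>0$, and let $\alpha$ and $\alpha'$ be maps from
$M$ and $M'$ to the same normed space. Assume that
$$
 \|\alpha(x)-\alpha(x')\|\le2d(x,x'),\qquad
 \big|\,\|\alpha'(y)-\alpha'(y')\|-2d'(y,y')\big|\le\tau
$$
for all $x,x',y,y'$, that $\|\alpha-\alpha'\|\le\tau$ on $F$, and that every
point of $\alpha(M)$ is within $\tau$ of a point of $\alpha'(M')$.
Then there is a continuous surjection $\psi\co M\to M'$ fixing $F$ such that
$\|\alpha'\circ\psi-\alpha\|\le(8n+1)\tau$.
\end{lemma}

\begin{proof}
Triangulate $M$ by simplices of diameter at most $\tau$, with $F$ a subcomplex.
Let $\psi$ be the identity on $F$. We extend it to the $k$-skeleton by
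induction so that $\|\alpha'\circ\psi-\alpha\|\le(8k+1)\tau$ there.
For $k=0$ this is possible by assumption.

Let $\sigma$ be a $k$-simplex not contained in $F$, $k\ge1$, and let $o$ be its
barycenter. Choose $\psi(o)$ with $\|\alpha'(\psi(o))-\alpha(o)\|\le\tau$.
For $z\in\pd\sigma$, map the segment from $o$ to $z$ with constant speed onto
the shortest path from $\psi(o)$ to $\psi(z)$. The extension is continuous.
For $x$ on this segment,
$$
 2d'(\psi(o),\psi(x))\le2d'(\psi(o),\psi(z))
 \le\tau+\big(\tau+2\tau+(8k-7)\tau\big)=(8k-3)\tau .
$$
Hence $\|\alpha'(\psi(x))-\alpha(x)\|\le(8k-2)\tau+\tau+2\tau=(8k+1)\tau$.

The resulting map is the identity on the boundary, so its degree modulo 2 is
one and it is surjective.
\end{proof}

\begin{lemma}\label{l:filling}
Let $0\le\eta\le\ep\le\frac13$. Let $M'$ be straight, fit the measurements up
to $\ep$, and satisfy $(1-\eta)d\le d'\le(1+\eta)d$ on $F\times F$.
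Then $M'$, with distances multiplied by $(1-\eta)^{-1}$ and suitably oriented,
is a $C\ep$-filling.
\end{lemma}

\begin{proof}
The functions $d(x,\cdot)$ and $d'(y,\cdot)$ are 2-Lipschitz on $(F,d)$, and
$\D$ is 2-Lipschitz on $M$. Since $R$ and $Z$ are $\ep$-nets, \eqref{e:fit}
implies that every point of $\D(M)$ is within $C\ep$ of a point of $\D'(M')$.
For $x\in F$ we have $\|D'_x-D_x\|\le2\eta\diam M$. By \eqref{e:Diso} we can
apply Lemma \ref{l:cone} to $\D$ and $\D'$ with $\tau=C\ep$. As $\psi$ is
surjective, every point of $\D'(M')$ is within $C\ep$ of a point of $\D(M)$.

We have $\diam M'\le2\diam M$, because $M'$ is straight. So the rescaling
changes $\D'$ by at most $C\eta$, and after it $d'\ge d$ on $F\times F$.
Finally, $M'$ is orientable and $F$ is connected, so the orientations can be
matched.
\end{proof}

\section{Proof of the theorems}
\label{sec:final}

\subsection*{Proof of Theorem \ref{t:fill}}
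Take $\ep$ from Lemma \ref{l:key}. Then $0\le E\le C\Delta$, so
$\vol M'\ge\vol M$.

Suppose that $\Delta=0$. Then $e=0$ almost everywhere. By \eqref{e:pointwise}
and Lemma \ref{l:push}, almost everywhere $d\phi$ is an orientation-preserving
isometry and $m=\chi_M$.

We show that $\phi$ is smooth in the interior by a known argument,
cf.\ \cite{KMS}. Let $\xi$ be a harmonic function on an open subset of
$N^\circ$. Then ${*}d(\xi\circ\phi)=\phi^*({*}d\xi)$ almost everywhere on the
preimage of this set. The right-hand side is the pullback of a closed form by
a Lipschitz map, so it is weakly closed. Thus $\xi\circ\phi$ is harmonic, and
hence smooth, in the interior of $M'$. Since $N^\circ$ has harmonic coordinates
near every point, $\phi$ is a smooth local isometry of the interior of $M'$
into $N$.

A local isometry is an open map. As $m=\chi_M$ almost everywhere, $\phi$ is
injective on the interior of $M'$ and sends it into the interior of $M$.
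The compact set $\phi(M')$ contains almost every point of $M$, and $\phi$
fixes $F$. So $\phi\co M'\to M$ is a homeomorphism which is a Riemannian
isometry between the interiors. It follows that $\phi$ preserves distances.
In boundary normal coordinates it is the identity, so it is smooth up to the
boundary.
\qed

\subsection*{Proof of Theorem \ref{t:finite}}
By Lemma \ref{l:straight}, $M'$ is straight and has the same volume as $M$.
By Lemma \ref{l:filling} with $\eta=0$, it is a $C\ep$-filling.
For small $\ep$ the equality case of Theorem \ref{t:fill} applies.
\qed

\subsection*{Proof of Theorem \ref{t:stable}}
Rescale $M'$ as in Lemma \ref{l:filling}. This moves it by at most $C\eta$ in
the Gromov--Hausdorff distance. Now $M'$ is a $C\ep$-filling,
$\Delta\le C\eta$, and $d\le d'\le d+C\eta$ on $F\times F$.
For small $\ep$, Lemma \ref{l:key} gives $E\le C\eta$.
Put $r=\eta^{1/(2n+1)}$. Note that $d=d_N$ on $M$, because $M$ is simple.

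First we show that every point of $b(M)$ is within $Cr$ of a point of $b'(M')$.
Let $x\in M$. The $r$-ball about $x$ in $M$ has volume at least $cr^n$.
So does its $\phi$-preimage, with a smaller $c$, since $m\ge\chi_M$ almost
everywhere and $|J|\le C$. By \eqref{e:H1}, this preimage contains a point $y$
with
$$
 \int|u_s(y)-\bar u(y)|^2\,ds\le C\eta r^{-n}=Cr^{n+1} .
$$
The function $s\mapsto u_s(y)-\bar u(y)$ is 2-Lipschitz and bounded by 1, and
$\dim S=n-1$. So the left-hand side is at least $c\|u(y)\|^{n+1}$.
Hence $\|u(y)\|\le Cr$, and $\|b'(y)-b(x)\|\le Cr$ by \eqref{e:biso}.

Next we show that
\be\label{e:almostiso}
 2d'(y,y')-C\eta\le\|b'(y)-b'(y')\|\le2d'(y,y')\qquad\text{for }y,y'\in M' .
\ee
The upper bound is clear. For the lower bound, take a chord of $M'$ through $y$
and $y'$, with endpoints $p$ and $q$. Extend the geodesic of $N$ from $p$ to $q$
to points $s,s'\in S$, so that the order along it is $s,p,q,s'$.
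For every point $z$ of the chord,
\be\label{e:two}
 b'_s(z)\le b_s(p)+d'(p,z),\qquad b'_{s'}(z)\le d'(z,q)+b_{s'}(q) .
\ee
The sum of the right-hand sides is
$d_N(s,s')+d'(p,q)-d(p,q)\le d_N(s,s')+C\eta$.
The sum of the left-hand sides is at least $d_N(s,s')$, by the definition of
$b'$ and the inequality $d'\ge d$ on $F\times F$. So both inequalities in
\eqref{e:two} are equalities up to $C\eta$. Comparing the values of
$b'_s-b'_{s'}$ at $y$ and $y'$ gives \eqref{e:almostiso}.

We can now apply Lemma \ref{l:cone} to $b$ and $b'$ with $\tau=Cr$.
It yields a surjection $\psi\co M\to M'$ with $\|b'\circ\psi-b\|\le Cr$.
By \eqref{e:biso} and \eqref{e:almostiso}, $\psi$ changes distances by at most
$Cr$. Thus $d_{GH}(M,M')\le Cr$.
\qed

\end{document}
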